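\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Skew products and weak containment beyond exact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous homomorphism $c$ from an $r$-discrete groupoid $Q$ to a discrete group $G$ gives an action $\beta$ of $G$ on $C^*(Q\times_cG)$. Kaliszewski, Quigg and Raeburn showed that if $Q$ is amenable, then the full and reduced crossed products by $\beta$ both equal $C^*(Q)\otimes\K(\ell^2(G))$. We replace amenability of $Q$ by a Reiter condition on $c$. This condition is equivalent to amenability of $\beta$ and, for exact $G$, to equality of the two crossed products. Our main result carries the last equivalence beyond exactness: it holds for a certain finitely generated non-exact group $G_0$, whenever $Q$ is second countable and the fibres of $\ker c$ have locally bounded size. In particular, an action of $G_0$ on a locally compact space is amenable if and only if its full and reduced crossed products agree. The local bound cannot be relaxed to finiteness.
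\end{abstract}

\maketitle

\section{Introduction}

A continuous homomorphism $c$ of an $r$-discrete groupoid $Q$ into a discrete group $G$ determines a skew product $Q\times_cG$, and translation in the second variable gives an action $\beta$ of $G$ on $C^*(Q\times_cG)$. Kumjian and Pask \cite{KP} computed the crossed product in their work on graph algebras. Kaliszewski, Quigg and Raeburn explained the computation through duality for coactions, and proved for amenable $Q$ that
\begin{equation}\label{kqr}
C^*(Q\times_cG)\times_\beta G\cong C^*(Q\times_cG)\times_{\beta,r}G
\cong C^*(Q)\otimes\K(\ell^2(G)),
\end{equation}
where the first map is the regular representation \cite[Proposition~5.6 and Theorem~5.9]{KQR}. Their theorem on labelled graphs corresponds to the case of a path groupoid. As we recall in Section~\ref{full-sec}, the outer terms in \eqref{kqr} are isomorphic for every $Q$. The question is therefore which pairs $(Q,c)$ have a faithful regular representation.

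When $Q$ is the transformation groupoid of a $G$-space $X$, faithfulness means that $C_0(X)\times G=C_0(X)\times_rG$. Whether this forces the action to be amenable is the weak containment problem (see \cite{AD2,BEW}). For exact $G$ the answer is yes, by Matsumura \cite{Mat} for compact $X$ and by Buss, Echterhoff and Willett \cite{BEW} in general. Kranz \cite{Kra} proved a groupoid version under an analogous exactness hypothesis, and the examples of \cite{W2,AFS} show that for groupoids some hypothesis is needed. For non-exact $G$, Deng and Tian \cite{DT} and Fu, Li and Zhang \cite{FLZ} have recently settled the case of one space, the Stone--\v Cech compactification of $G$. The results which cover all $G$-spaces assume that $G$ is exact.

In Section~\ref{amen-sec} we call $c$ \emph{amenable} if there are approximately equivariant maps $Q^0\to\Prob(G)$. We prove that, for all $Q$ and $G$,
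\begin{equation}\label{chain}
c\text{ is amenable}\iff\beta\text{ is amenable}
\implies\text{the regular representation is faithful},
\end{equation}
and that the last implication can be reversed when $G$ is exact (Theorem~\ref{criterion}). For exact groups this is the optimal hypothesis for \eqref{kqr}.

Our main result, Theorem~\ref{main}, reverses that implication for a finitely generated \emph{non-exact} group $G_0$, provided that $Q$ is second countable and the fibres of $N=c^{-1}(e)$ have locally bounded cardinality. It follows that for every locally compact $G_0$-space $X$,
\[
C_0(X)\times G_0=C_0(X)\times_rG_0\iff\text{the action on $X$ is amenable}
\]
(Corollary~\ref{spaces}). Thus the conclusion of the theorems of Matsumura and of Buss, Echterhoff and Willett does not characterize exactness.

The group $G_0$ is constructed in Section~\ref{group-sec}. It is one of Osajda's small cancellation groups \cite{Osa}, built from graphs whose small subsets are nearly forests. In Section~\ref{main-sec} we show that a counterexample would act on a field of trees, and would therefore carry many circle-valued cocycles. Weak containment realizes such a cocycle by the phases of vectors in the regular representation. These phases cut the defining graphs into small subsets, and this makes $c$ amenable after all. Twisting by phases on graphs of large girth is also the mechanism in \cite{DT,FLZ}. There the phases may be arbitrary functions on $G$, whereas here they must be found on a given space.

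In Section~\ref{sharp-sec} we check that the hypotheses cannot be dropped: exactness is needed in Theorem~\ref{criterion}, and finite fibres are not enough in Theorem~\ref{main}. We do not determine all the groups for which Corollary~\ref{spaces} holds.

\subsection*{Conventions}
Groups are discrete, and groupoids are locally compact, Hausdorff and $r$-discrete (\'etale). We write $Q_u=s^{-1}(u)$ and $N_u=N\cap Q_u$. As in \cite{KQR}, the product in $Q\times_cG$ is $(x,c(y)t)(y,t)=(xy,t)$, and $\beta_g(f)(x,t)=f(x,tg)$. A \emph{slice} is an open bisection $B$ on which $c$ has a constant value $c(B)$. For $u\in s(B)$, we let $Bu$ be the element of $B$ with source $u$, and put $\theta_Bu=r(Bu)$.

Measures on $G$ carry the $\ell^1$-norm and the left translation action. The Stone--\v Cech compactification of a set $\Sigma$ is $\overline\Sigma$, and ``$\omega$-most'' means ``on a set belonging to the ultrafilter $\omega$''. A group is exact if and only if it acts amenably on some nonempty compact space, if and only if it acts amenably on $\overline G$, if and only if its finitely generated subgroups have property~A \cite[Chapter~5]{BO}.

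\section{Skew products: the full crossed product}\label{full-sec}

For $a\in C_c(Q)$, let $a_t$ be the restriction of $a$ to $c^{-1}(t)$, and let $\delta$ be the coaction on $C^*(Q)$ with $\delta(a_t)=a_t\otimes t$. Slicing $\delta$ by the canonical trace gives a conditional expectation $E$ on $C^*(Q)$ with $E(a)=a_e$. The following facts are essentially known (compare \cite{BM}); we include proofs to avoid countability assumptions.

\begin{prop}\label{duality}
For every $Q$ and $c$:
\begin{enumerate}
\item[(i)] $C^*(Q)\times_\delta G\cong C^*(Q\times_cG)$, equivariantly for $\widehat\delta$ and $\beta$;
\item[(ii)] $C^*(Q\times_cG)\times_\beta G\cong C^*(Q)\otimes\K(\ell^2(G))$;
\item[(iii)] the regular representation of this crossed product is faithful if and only if $E$ is faithful.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), by \cite[Theorem~4.3]{KQR} we need $C^*(N)\to C^*(Q)$ to be injective. The proof of \cite[Theorem~6.2]{KQR} gives this once the $C^*(N)$-valued form $\sum_ta_t^*b_t$ on $C_c(Q)$ is known to be positive, which is its only use of second countability. Choose finitely many $n_j\in C_c(c^{-1}(t))$, each supported in a slice, with $\sum_jn_jn_j^*=1$ on $r(\supp a_t)$. Then $a_t^*a_t=\sum_j(n_j^*a_t)^*(n_j^*a_t)$ with $n_j^*a_t\in C_c(N)$, as required.

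By \cite[Proposition~5.1]{KQR}, the crossed product is $C^*((Q\times_cG)\rtimes G)$. The map $(x,t,g)\mapsto(x,(c(x)t,tg))$ is an isomorphism of this groupoid onto the product of $Q$ and the pair groupoid of $G$. This proves (ii). The canonical expectation of the crossed product becomes $a\otimes e_{g,h}\mapsto a_{gh^{-1}}\otimes e_{g,h}$, which applies $E$ to each diagonal entry. A positive element with zero diagonal is zero, so this expectation is faithful exactly when $E$ is.
\end{proof}

\begin{rem}
The reduced isomorphism needs a further hypothesis, although it is stated in \cite[Corollary~4.5]{KQR} assuming only that $C^*(N)$ embeds. For $Q=G=\mathbb F_2$ and $c=\mathrm{id}$, the reduced crossed product is the simple algebra $C^*_r(\mathbb F_2)\otimes\K$.
\end{rem}

\section{Skew products and amenable cocycles}\label{amen-sec}

By a \emph{field} we mean a map $u\mapsto m_u$ from $Q^0$ to the positive part of the unit ball of $\ell^1(G)$. Its \emph{defect} is
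\[
D_m(x)=1-\|m_{s(x)}\|+\|c(x)m_{s(x)}-m_{r(x)}\|\qquad(x\in Q).
\]
Let $\mathcal P$ be the convex set of fields for which $(u,t)\mapsto m_u(t)$ lies in $C_c(Q^0\times G)$. We call $c$ \emph{amenable} if $D_m\to0$ uniformly on compact sets along some net in $\mathcal P$. This is modelled on the amenable maps of \cite[Chapter~2]{AR}. It holds if $Q$ or $G$ is amenable, and more generally if $c$ factors through an amenable groupoid: push the approximately invariant means forward to $G$. For a transformation groupoid it is topological amenability of the action.

\begin{lem}\label{minimax}
If $c$ is not amenable, there are $\eps>0$ and a compactly supported Radon probability measure $\nu$ on $Q$ such that $\int D_m\,d\nu\ge\eps$ for every Borel field $m$.
\end{lem}

\begin{proof}
Choose a compact $K$ and $\eps>0$ with $\max_KD_m\ge\eps$ for all $m\in\mathcal P$. The functions in $C(K,\mathbb R)$ which dominate some such $D_m$ form a convex set disjoint from the open convex set $\{f:\max f<\eps\}$. Separating the two gives $\nu$ and the inequality for $m\in\mathcal P$. Every Borel field is a limit of elements of $\mathcal P$ in $L^1(s_*\nu+r_*\nu;\ell^1(G))$.
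\end{proof}

A \emph{Reiter net} in a commutative von Neumann algebra $\mathcal M$ with a $G$-action is a net of finitely supported functions $\eta_i\colon G\to\mathcal M^+$ such that $\sum_g\eta_i(g)\le1$ and, for each $h\in G$,
\[
\sum_g\eta_i(g)\to1\quad\text{and}\quad
\sum_g|h\cdot\eta_i(g)-\eta_i(hg)|\to0\quad\text{ultraweakly}.
\]
Let $G$ act on a $C^*$-algebra $A$, and let $\mathcal Z$ be the centre of $A^{**}$. The action is \emph{amenable} if there is an equivariant conditional expectation $\ell^\infty(G,\mathcal Z)\to\mathcal Z$, or equivalently if $\mathcal Z$ has a Reiter net. Its regular representation is then faithful \cite[Th\'eor\`eme~3.3 and Proposition~4.8]{AD1}.

\begin{thm}\label{criterion}
Let $c\colon Q\to G$ be a continuous homomorphism, and consider the following statements.
\begin{enumerate}
\item[(a)] $c$ is amenable.
\item[(b)] $\beta$ is amenable.
\item[(c)] The regular representation of $C^*(Q\times_cG)\times_\beta G$ is faithful.
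\end{enumerate}
Then \textup{(a)} and \textup{(b)} are equivalent, and they imply \textup{(c)} and \eqref{kqr}. If $G$ is exact, all three are equivalent.
\end{thm}

\begin{proof}
Put $A=C^*(Q\times_cG)$. Suppose that $(m^i)$ witnesses (a), and define $f_i(g)\in C_c(Q^0\times G)\subseteq A$ by $f_i(g)(u,t)=m^i_u(tg)$. Since $\beta_h(f_i(g))=f_i(hg)$, the maps
\[
\Phi_i\colon\ell^\infty(G,\mathcal Z)\to A^{**},\qquad\Phi_i(F)=\sum_gf_i(g)F(g),
\]
are equivariant. They are positive $\mathcal Z$-linear contractions, and $\Phi_i(1)\to1$ strictly. If $a\in C_c(Q\times_cG)$ is supported in $K\times\{t\}$, where $K$ is a compact subset of a slice, then $[f_i(g),a]=ad_g$ for functions $d_g$ on the unit space with $\sum_g|d_g|\le\max_KD_{m^i}$. Hence $\|[\Phi_i(F),a]\|\to0$. A point-ultraweak cluster point of $(\Phi_i)$ therefore takes values in $\mathcal Z$. This gives (b), and with it (c) and \eqref{kqr}.

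For the converses, represent $\mathcal D=C_0(Q^0\times G)^{**}$ in standard form, that is, on the Hilbert space of half-densities $f\sqrt{d\sigma}$ on $Q^0\times G$. Partial homeomorphisms act on half-densities by transport, so we obtain a covariant representation $(\kappa,U)$ of $(A,G,\beta)$. As $\mathcal D$ is maximal abelian, $\mathcal M=\kappa(A)'$ is contained in $\mathcal D$. In functional notation, each $\phi\in\mathcal M$ satisfies $\phi(\theta_Bu,c(B)t)=\phi(u,t)$ over $s(B)$, for every slice $B$.

We claim that (a) holds if $\mathcal M$ has a Reiter net $(\eta_i)$. Otherwise take $\nu$ from Lemma~\ref{minimax}. The elements $\eta_i(g)(\cdot,e)$ of $C_0(Q^0)^{**}$ have images in $L^\infty(s_*\nu+r_*\nu)$, and these define Borel fields $m^i_u(g)=\eta_i(g)(u,e)$. For a slice $B$ with $c(B)=h$, invariance gives
\[
\|hm^i_u-m^i_{\theta_Bu}\|=\sum_g|\beta_h(\eta_i(g))-\eta_i(hg)|(\theta_Bu,e)
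\]
for $\nu$-almost every $Bu$. Finitely many slices cover $\supp\nu$, so $\int D_{m^i}\,d\nu\to0$. This contradiction proves the claim.

The normal extension of $\kappa$ maps $\mathcal Z$ equivariantly into $\mathcal M$, so (b) implies (a). Finally, suppose that (c) holds and $G$ is exact. We argue as in \cite{Mat,BEW}. Realize $A\times_\beta G$ faithfully in a regular representation on $H\otimes\ell^2(G)$. Extend $\kappa\times U$ first to the multiplier algebra, and then to a unital completely positive map on $B(H\otimes\ell^2(G))$. By the multiplicative domain property, its restriction to $1\otimes\ell^\infty(G)$ is an equivariant map into $\mathcal M$. By exactness, $\ell^\infty(G)$ has a Reiter net for which the limits hold in norm. Its image is a Reiter net in $\mathcal M$.
\end{proof}

\section{A non-exact group with sparse relators}\label{group-sec}

We write $|\Theta|$ for the number of vertices of a graph $\Theta$, $\gamma(\Theta)$ for its girth, and $|p|$ for the length of a path $p$. The first lemma is a standard exercise in random graphs.

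\begin{lem}\label{graphs}
There are finite connected bipartite graphs $\Theta_n$ such that:
\begin{enumerate}
\item[(i)] the degrees and the ratios $\operatorname{diam}\Theta_n/\gamma(\Theta_n)$ are bounded, and $\gamma(\Theta_n)\to\infty$;
\item[(ii)] each $\Theta_n$ has a subgraph of minimum degree at least $3$;
\item[(iii)] for each $\eps>0$ there is $\alpha>0$ such that, for all $n$, any $k\le\alpha|\Theta_n|$ vertices of $\Theta_n$ span at most $(1+\eps)k$ edges.
\end{enumerate}
\end{lem}

\begin{proof}
On $n$ vertices, include each edge independently with probability $100/n$. For $\eps\le1$, $\alpha\le1/150$ and $k\le\alpha n$, the expected number of $k$-sets spanning at least $(1+\eps)k$ edges is at most
\[
(3n/k)^k(150k/n)^{(1+\eps)k}\le(3\cdot150^2\alpha^\eps)^k.
\]
So we can choose $\alpha_j>0$, independent of $n$, such that with probability at least $3/4$ the following holds for all $j$: any $k\le\alpha_jn$ vertices span at most $(1+1/j)k$ edges. This gives (iii) for any choice of subgraphs.

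Delete the edges having an endpoint of degree greater than $10^4$, and one edge from each cycle of length at most $\frac12\log_{100}n$. The expected number of deletions is at most $n+2\sqrt n$. Hence for large $n$ there is an outcome with the sparsity above which retains at least $24n$ edges. Pass to a bipartite subgraph with at least $12n$ edges, and then to a subgraph of minimum degree at least $12$. The balls $V_j$ about one of its vertices satisfy $|V_{j+1}|\le2|V_j|$ for some $j\le\log_2n$. Let $\Theta_n$ be the graph induced on $V_{j+1}$. It has diameter at most $2\log_2n+2$, and at least $6|V_j|\ge3|\Theta_n|$ edges. This gives (i) and (ii).
\end{proof}

Pass to a subsequence along which $\lfloor\gamma(\Theta_n)/12\rfloor$ exceeds $1$ and increases strictly. By \cite[Theorem~2.7]{Osa}, the edges can be oriented and given a reduced labelling by a finite set $S$, so that the label of a reduced path of length at least $\gamma(\Theta_n)/12$ in $\Theta_n$ occurs on no other path in $\bigsqcup_k\Theta_k$. We define
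\[
G_0=\langle S\mid\text{labels of closed paths in the }\Theta_n\rangle.
\]
In the rest of this section and in the next, $G=G_0$. Its Cayley graph is bipartite. We write $d$ for the word metric and $\mathbb B_R$ for the ball of radius $R$ about $e$. A \emph{relator} is the image of a label-preserving map from some $\Theta_n$ to the Cayley graph. We need three facts from small cancellation theory.

\begin{enumerate}
\item[(R1)] These maps are isometric embeddings with convex images. In particular, a geodesic which meets a relator does so in a segment.
\item[(R2)] A geodesic lying in two different relators $W,W'$ has length less than $\frac1{12}\min(\gamma(W),\gamma(W'))$.
\item[(R3)] Let $p\ne q$ be geodesics with the same endpoints and no other common vertex. Then $p=p_1\cdots p_k$ and $q=q_1\cdots q_k$, where $p_i$ and $q_i$ lie in a relator $W_i$, both are longer than $\gamma(W_i)/3$, and neither is more than twice as long as the other.
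\end{enumerate}

Here (R1) is \cite[Lemma~2.15]{GS}, and (R2) restates the labelling condition. For (R3), a reduced diagram bounded by $p$ and $q$ is a single face or a ladder, by Strebel's classification of bigons \cite[Lemma~2.4 and Theorem~2.12]{GS}. Its $i$th face is a cycle in a relator $W_i$, made up of $p_i$, $q_i$ and at most two rungs, each shorter than $\gamma(W_i)/12$. Thus $|p_i|+|q_i|>\frac56\gamma(W_i)$. Since $p_i$ and $q_i$ are geodesics, their lengths differ by less than $\frac16\gamma(W_i)$, and (R3) follows. Note that (R3) rules out multiple edges in the Cayley graph.

The next lemma is a form of the main observation of \cite{W1}, and holds in any group.

\begin{lem}\label{girth}
Let $X$ be a finite graph whose vertices are elements of a group and whose degrees lie between $3$ and $k$. Let $F$ be a subset of the group with $|F|<\gamma(X)$. If $\eta_g\in\Prob(gF)$ for each vertex $g$, then $\|\eta_g-\eta_h\|\ge2/k$ for some edge $\{g,h\}$.
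\end{lem}

\begin{proof}
For fixed $t$, the support of $g\mapsto\eta_g(t)$ has at most $|F|$ points, so it spans a forest. Each subset $V$ of this support therefore has at least $|V|$ boundary edges. Integrating over level sets and summing over $t$ gives $\sum_{\{g,h\}}\|\eta_g-\eta_h\|\ge|X|$. There are at most $k|X|/2$ edges.
\end{proof}

Together with (R1) and Lemma~\ref{graphs}(ii), this shows that $G_0$ does not have property~A. So \emph{$G_0$ is not exact}. The obstruction disappears on sets which are small compared with a relator.

\begin{lem}\label{small}
For all $R\in\mathbb N$ and $\eps>0$ there are $\alpha>0$ and $L$ with the following property. If $V$ lies in the $R$-neighbourhood of a relator $W$ and $|V|\le\alpha|W|$, then there are $\eta_g\in\Prob(g\mathbb B_L)$ for $g\in V$ such that $\|\eta_g-\eta_h\|\le\eps$ whenever $d(g,h)\le R$.
\end{lem}

\begin{proof}
Fix an integer $k>\max(1,12R/\eps)$. For $g\in V$ choose a nearest point $g'\in W$, and let $H$ be the subgraph of $W$ induced on the $3R$-neighbourhood of these points. Then $|H|\le\alpha|\mathbb B_{3R}||W|$. If $\alpha$ is small enough and $V\ne\emptyset$, then $\gamma(W)>k^2$, and every set $U$ of vertices of $H$ spans at most $(1+1/k)|U|$ edges. Give each edge the weight $1-1/k$. The weight spanned by a nonempty $U$ is at most $|U|-1$: this is clear when $|U|\le k^2$, since $U$ spans a forest, and otherwise $(1-k^{-2})|U|\le|U|-1$. These inequalities define the forest polytope \cite{Edm}. So there is a random spanning forest of $H$ containing each edge with probability $1-1/k$.

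Root its components, and delete the edges whose depth lies in a uniformly chosen residue class modulo $k$. Each edge of $H$ is now absent with probability at most $2/k$. Let $\eta_g$ be the law of the highest vertex in the component of $g'$, and put $L=R+k$. If $d(g,h)\le R$, then $g'$ and $h'$ are joined in $H$ by a path of length at most $3R$. Hence $\|\eta_g-\eta_h\|\le12R/k$.
\end{proof}

\begin{lem}\label{thin}
There are constants $C(R)$ such that, if $W$ is a relator and $d(g,W)+d(h,W)\le R$, then every geodesic from $g$ to $h$ has at most $C(R)$ edges outside $W$.
\end{lem}

\begin{proof}
In the situation of (R3), either $W_i=W$, or by (R2) more than half of $q_i$ lies outside $W$. Consequently, of two geodesics with the same endpoints, one has at most four times as many edges outside $W$ as the other.

We have $C(0)=0$ by convexity. For the inductive step we may assume that $g\notin W$. Let $g'$ be a neighbour of $g$ which is nearer to $W$. By bipartiteness, $d(g',h)=d(g,h)\pm1$. With the plus sign, every geodesic from $g$ to $h$ extends to one from $g'$. With the minus sign, some geodesic from $g$ to $h$ passes through $g'$. So $C(R)=4(C(R-1)+1)$ will do.
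\end{proof}

We now divide $\overline G$ into a part where the action is amenable and a part where one large relator is singled out. The argument is modelled on proofs of boundary amenability for relatively hyperbolic groups \cite{Oza}; see \cite{KOO} for related work on small cancellation groups.

\begin{prop}\label{dichotomy}
There are functions $W^R$ $(R\in\mathbb N)$ from $G$ to the set of relators, with $d(e,W^R(z))\le R$, and increasing Borel sets $\Omega_R\subseteq\overline G$ with invariant union $\Omega$, such that:
\begin{enumerate}
\item[(i)] if $\omega\in\Omega_R$, then $\gamma(W^R(z))\to\infty$ along $\omega$; if also $g\omega\in\Omega_{R'}$, then $W^{R'}(gz)=gW^R(z)$ for $\omega$-most $z$;
\item[(ii)] there are Borel maps $\rho^n\colon\overline G\setminus\Omega\to\Prob(G)$ with $\|g\rho^n_\omega-\rho^n_{g\omega}\|\to0$ for all $g$ and $\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
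Order $S^{\pm1}$, and let $p(g,z)$ be the geodesic from $g$ to $z$ with lexicographically least label. These paths are equivariant, and two of them ending at $z$ coincide once they meet. Suppose that $g$ and $h$ are adjacent. Prefixing the edge between them to the shorter of $p(g,z)$ and $p(h,z)$ gives geodesics $p,q$ with the same endpoints. Either $p=q$, or they consist of a bigon as in (R3), ending at a vertex $v$, followed by a common tail.

Call a relator-valued function $W(z)$ \emph{dominant} at $\omega$ if, along $\omega$, the distance $d(e,W(z))$ is bounded, $\gamma(W(z))\to\infty$, and
\begin{equation}\label{dominant}
\lim_\omega|p(g,z)\cap W(z)|/\gamma(W(z))\ge1/3.
\end{equation}
We claim that this does not depend on $g$. It is enough to pass from $p$ to $q$ above, and this is immediate if $p=q$ or $W$ is one of the $W_i$. Otherwise, by (R2), $W$ contains no $p_i$ and meets each in length less than $\gamma(W)/12$. Since $|p\cap W|>\gamma(W)/6$, the segment $p\cap W$ extends beyond $v$. Its part before $v$ is less than half of $p_k$, so it is no longer than the part of $p$ preceding $W$. The latter has bounded length by Lemma~\ref{thin}. The rest of $p\cap W$ lies in $q$, and the claim follows.

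Suppose that $W$ and $W'$ both stay at bounded distance from $e$, have girth tending to infinity, and meet $p(e,z)$ in at least a quarter of their girth. By Lemma~\ref{thin}, both segments begin at bounded distance from $e$. Thus (R2) forces $W(z)=W'(z)$ for $\omega$-most $z$.

Among the relators $W$ with $d(e,W)\le R$ and $|p(e,z)\cap W|\ge\gamma(W)/4$, let $W^R(z)$ be one of largest girth. If there is none, use a fixed relator through $e$. Let $\Omega_R$ be the closed set of $\omega$ at which $W^R$ is dominant. By the preceding paragraph, any dominant function staying within distance $R$ of $e$ agrees with $W^R$ for $\omega$-most $z$. If $W$ is dominant at $\omega$, then $z\mapsto gW(g^{-1}z)$ is dominant at $g\omega$, by the claim. This proves everything except (ii).

For $z\in G$ let $\rho^n_z$ be the point mass at $z$. Now let $\omega\notin\Omega$ be nonprincipal, so that $p(g,z)$ converges along $\omega$ to a geodesic ray $p(g,\omega)$. Call a relator $W$ \emph{major} for a ray if it meets the ray in length at least $\gamma(W)/3$. By (R2), the segments cut out by different major relators are not nested. We may therefore list the major relators in the order of their first vertices on the ray. Rays with a common tail have lists which agree after deleting finitely many initial terms.

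Suppose that $g,h$ are adjacent and that their rays have no common tail. Then $v\to\infty$ along $\omega$. For each fixed $i$, the girth of $W_i$ is bounded along $\omega$, since the first $W_i$ of unbounded girth would be dominant. So each $W_i$, $p_i$ and $q_i$ is constant for $\omega$-most $z$, and the limits of $p$ and $q$ are $p_1p_2\cdots$ and $q_1q_2\cdots$. A relator $W$ other than the $W_i$ meets either ray in length less than $\gamma(W)/6$, as above. Hence the two rays have the same infinite list.

Thus either all the rays $p(g,\omega)$ have infinite lists, any two with a common tail, or all have finite lists and any two of the rays have a common tail. In the first case let $\rho^n_\omega$ be the average of the uniform measures on the first $n$ major relators of $p(e,\omega)$. In the second let it be the uniform measure on the first $n$ vertices of that ray. These maps are Borel. Since $g\rho^n_\omega$ is obtained in the same way from $p(g,g\omega)$, we get (ii).
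\end{proof}

\section{Skew products over $G_0$: the regular representation}\label{main-sec}

\begin{thm}\label{main}
Let $G_0$ be the finitely generated non-exact group of Section~\ref{group-sec}. Let $Q$ be second countable, and let $c\colon Q\to G_0$ be a continuous homomorphism for which $u\mapsto|N_u|$ is locally bounded. Then the regular representation of $C^*(Q\times_cG_0)\times_\beta G_0$ is faithful if and only if $c$ is amenable, if and only if $\beta$ is amenable.
\end{thm}

In view of Theorem~\ref{criterion}, we assume until the end of the proof that the regular representation is faithful and $c$ is not amenable, and we look for a contradiction.

Since $N$ has finite fibres, it is measurewise amenable, and so $C^*(N)=C^*_r(N)$ \cite[Section~6.1]{AR}. By Proposition~\ref{duality}, the expectation $C^*(Q)\to C_0(Q^0)$ is then a composition of two faithful maps. Thus
\begin{equation}\label{wcp}
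C^*(Q)=C^*_r(Q).
\end{equation}

Cover $Q$ by slices $B_1,B_2,\dots$, and put $g_i=c(B_i)$ and $\theta_i=\theta_{B_i}$. Given a quasi-invariant probability measure $\mu$ on $Q^0$, say that $c$ is \emph{$\mu$-amenable} if for all $k$ and $\eps>0$ there is a Borel field $m$ with
\[
\int_{s(B_i)}D_m(B_iu)\,d\mu(u)<\eps\qquad(i\le k).
\]
By approximation, $m$ may then be taken from a fixed countable dense subset $\mathcal P_0$ of $\mathcal P$.

\begin{lem}\label{ergodic}
There is an ergodic $\mu$ for which $c$ is not $\mu$-amenable.
\end{lem}

\begin{proof}
Take $\nu$ and $\eps$ from Lemma~\ref{minimax}, and a quasi-invariant probability measure dominating $s_*\nu$. Let $(\mu_\zeta)$ be its ergodic decomposition, over an invariant Borel map $\pi$. Disintegrate $\nu$ over $\pi\circ s$, so that $s_*\nu_\zeta\ll\mu_\zeta$ for almost every $\zeta$. If $c$ were $\mu_\zeta$-amenable for all these $\zeta$, we could let $m^\zeta$ be the first element of $\mathcal P_0$ whose defect has $\nu_\zeta$-integral less than $\eps/2$. The Borel field $u\mapsto m_u^{\pi(u)}$ would contradict the choice of $\nu$.
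\end{proof}

Fix this $\mu$. We discard invariant null sets without comment. Since uniform measures on equivariant finite sets have defect zero, ergodicity gives:
\begin{equation}\label{nofinite}
\text{an equivariant Borel family of nonempty sets $F_u\subseteq G$ is a.e.\ infinite.}
\end{equation}
Here equivariance means that $F_{r(x)}=c(x)F_{s(x)}$.

Let $\Sigma$ be a countable disjoint union of copies of fibres $Q_u$. Then $Q$ acts on $\Sigma$ by left multiplication, and $r$ and $c$ are defined on $\Sigma$. Let $Y\subseteq\overline\Sigma$ be the open set of ultrafilters along which $r$ converges in $Q^0$. The action extends to $Y$, and we still write $\theta_B$ for the partial homeomorphism given by a slice $B$. The maps $r$ and $c$ extend to equivariant continuous maps $r\colon Y\to Q^0$ and $\bar c\colon Y\to\overline G$. We regard bounded functions on $\Sigma$, and functions on $Q^0$, as functions on $Y$.

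\begin{lem}\label{model}
For every Borel homomorphism $\chi\colon Q\to\T$ there are such a set $\Sigma$, a function $\varphi\colon\Sigma\to\T$, and a probability measure $\mu'$ on $Y$ with $r_*\mu'=\mu$, such that:
\begin{enumerate}
\item[(i)] $\mu'$ is quasi-invariant, and the conditional expectation $\EE\colon L^\infty(\mu')\to L^\infty(\mu)$ commutes with composition by each $\theta_B$;
\item[(ii)] $\varphi(\theta_By)=\chi(Br(y))\varphi(y)$ almost everywhere on the domain of $\theta_B$;
\item[(iii)] $\bar c(y)\in\Omega$ almost everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Delta_B=d(\mu\circ\theta_B)/d\mu$ and $\chi_B(u)=\chi(Bu)$. For $f\in C_c(s(B))$, consider the element $f\circ r$ of $C_c(B^{-1})$. There is a representation of $C^*(Q)$ on $L^2(\mu)$ in which this element acts by $\eta\mapsto f\chi_B\Delta_B^{1/2}(\eta\circ\theta_B)$. By \eqref{wcp} and separability, the vector state of $1$ is the limit of a sequence of convex combinations of vector states on the spaces $\ell^2(Q_u)$. So it is the limit of the states given by unit vectors $\xi_n\in\ell^2(\Sigma)$ with disjoint supports, for a suitable $\Sigma$. Choose $\varphi$ with $\xi_n=\varphi|\xi_n|$ for all $n$. Let $\mu'$ be a weak$^*$ cluster point of the measures $|\xi_n|^2$ on $\overline\Sigma$. Testing against $C_0(Q^0)$ shows that $\mu'(Y)=1$ and $r_*\mu'=\mu$.

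For $f,h\in C_c(s(B))$ with $f\ge0$, convergence of the states gives
\begin{equation}\label{close}
\lim_n\|f\cdot(\xi_n\circ\theta_B)-h\xi_n\|_2=\|f\chi_B\Delta_B^{1/2}-h\|_{L^2(\mu)}=:\tau.
\end{equation}
Hence the measures $f^2(\mu'\circ\theta_B)$ and $|h|^2\mu'$ differ in norm by at most $\tau(\|f\Delta_B^{1/2}\|_2+\|h\|_2)$. Varying $h$ so that $\tau\to0$, we find that $d(\mu'\circ\theta_B)/d\mu'=\Delta_B\circ r$. This proves (i).

Put $\psi=(\varphi\circ\theta_B)\bar\varphi$. Pointwise,
\[
\bigl|f\cdot(\xi_n\circ\theta_B)-\psi|h|\xi_n\bigr|
=\bigl|f|\xi_n\circ\theta_B|-|h\xi_n|\bigr|
\le|f\cdot(\xi_n\circ\theta_B)-h\xi_n|.
\]
With \eqref{close}, this gives $\|h-\psi|h|\|_{L^2(\mu')}\le2\tau$. Letting $\tau\to0$ shows that $\psi=\chi_B$ almost everywhere on $\{f>0\}$. This proves (ii).

Finally, let $Y'=\bar c^{-1}(\overline G\setminus\Omega)$. By (i) and ergodicity, $\EE(1_{Y'})$ is a constant $a$. If $a>0$, then Proposition~\ref{dichotomy}(ii) and dominated convergence show that the fields $a^{-1}\EE(1_{Y'}\,\rho^n\circ\bar c)$ witness $\mu$-amenability. So $a=0$.
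\end{proof}

We use this lemma twice. The first application produces trees.

\begin{lem}\label{trees}
There is an equivariant Borel family of nonempty subtrees $T_u$ of the Cayley graph, defined for almost every $u$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{model} with $\chi=1$. For $\bar c(y)\in\Omega_R$, let $T(y)$ be the pointwise limit of the sets $W^R(z)$ along $\bar c(y)$. By (R1) and Proposition~\ref{dichotomy}(i), this is a nonempty convex subtree which depends equivariantly on $y$. Let $P_u$ be the conditional law of $T(y)$ given $r(y)=u$. By Lemma~\ref{model}(i), the family $(P_u)$ is equivariant.

For large $R$, the sets $F_u=\{g:P_u(d(g,T)\le R)>0.95\}$ are nonempty on a set of positive measure. By ergodicity and \eqref{nofinite}, they are infinite almost everywhere. Take $g,h\in F_u$ with $d(g,h)>2C(2R)+2$, and a middle vertex of a geodesic between them. By Lemma~\ref{thin}, this vertex belongs to every relator, and hence to every $T(y)$, which passes within distance $R$ of both $g$ and $h$. Thus
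\[
V_u=\{g:P_u(g\in T)>0.9\}\ne\emptyset.
\]
Let $T_u$ be the union of all geodesics with endpoints in $V_u$. Any six points of $V_u$ lie in a common convex subtree. So any three vertices of $T_u$ lie in a convex subtree contained in $T_u$. In particular, $T_u$ is convex. A shortest cycle in $T_u$ would be a geodesic triangle, and so would lie in a tree. Hence $T_u$ is a tree.
\end{proof}

\begin{lem}\label{cocycle}
There are a Borel homomorphism $b\colon Q\to\Z$ and $w\in\T$ such that, for each $n\ne0$, the homomorphism $w^{nb}$ is not a coboundary with respect to $\mu$.
\end{lem}

\begin{proof}
We first find a $b$ which is not a coboundary. Let $U$ be the quotient of $\{(u,t):t\in T_u\}$ by the relation $(s(x),t)\sim(r(x),c(x)t)$. Each class meets each set $Q^0\times\{t\}$ in finitely many points, so there is a Borel transversal and $U$ is standard. Make $U$ a graph with edge set $\mathcal E$ by joining $[u,t]$ to $[u,ta]$ with an edge labelled $a$ whenever $a\in S$ and $t,ta\in T_u$. The map $t\mapsto[u,t]$ is a covering of a component by $T_u$, and the components correspond to the $Q$-orbits. Give $U$ and $\mathcal E$ probability measures in the classes induced by $\mu$.

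Choose $o_u\in T_u$ measurably. A Borel function $\psi\colon\mathcal E\to\Z$ lifts to the edges of each $T_u$. Let $b(x)$ be its signed sum along the path from $c(x)o_{s(x)}$ to $o_{r(x)}$. Then $b$ is a homomorphism. Suppose that $b=f\circ r-f\circ s$. Adding $f(u)$ to the sum of $\psi$ from $o_u$ to $t$ then gives a well-defined function $F([u,t])$ whose difference $\partial F$ along edges is $\psi$.

Assume, then, that every $b$ is a coboundary, so that $\partial\colon L^0(U,\Z)\to L^0(\mathcal E,\Z)$ is onto. Apply this to the indicator functions of a countable algebra of sets which separates the points of $\mathcal E$. It follows that almost every component has no cycle, and hence is isomorphic to its covering trees $T_u$. We shall choose one vertex measurably in each component. Its lifts to the $T_u$ will contradict \eqref{nofinite}. If $\mathcal E$ has an atom, then one component is conull and the choice is trivial. So assume that there are no atoms.

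A continuous surjection of Polish groups is open. Hence there is $\alpha>0$ such that each $\psi$ whose support has measure less than $\alpha$ equals $\partial F_\psi$, where the support of $F_\psi$ has measure less than $1/10$. By ergodicity, $\ker\partial$ consists of the constants. So $F_\psi$ is unique, and it is additive in $\psi$ as $\psi$ ranges over the functions supported in a fixed set $A$ of measure less than $\alpha$. The union of the supports of finitely many of these $F_\psi$ is approximated in measure by supports of integer combinations of them, and so has measure at most $1/10$.

Let $\psi$ range over the indicators of a countable separating algebra of subsets of $A$. Then all the $F_\psi$ vanish on a set $V_A$ of measure at least $9/10$, and no reduced path between two points of $V_A$ can use an edge of $A$. The convex hull of $V_A$ in almost every component is thus a nonempty subtree with no edge in $A$.

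Partition $\mathcal E$ into finitely many such sets $A$, and consider the corresponding subtrees of a component. If two are disjoint, take the first such pair, and choose the vertex of the first tree nearest to the second. Otherwise, by the Helly property, their intersection is a nonempty subtree. It has no edges, so it is a single vertex, which we choose. This gives the contradiction, and so some $b$ is not a coboundary.

The last step is due to Moore and Schmidt \cite{MS}. The $w$ for which $w^b$ is a coboundary form an analytic subgroup $H$ of $\T$. If $H=\T$, measurable selection gives a jointly measurable $\T$-valued function with $f_w(r(x))=w^{b(x)}f_w(s(x))$ almost everywhere. Let $n(u)$ be the least index at which the Fourier coefficients of $w\mapsto f_w(u)$ have largest modulus. Then $b=n\circ r-n\circ s$, which is impossible. So $H$ is proper, hence null, and almost every $w$ has no nonzero power in $H$.
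\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{model} to $\chi=w^b$, with $w$ and $b$ as in Lemma~\ref{cocycle}. Let $F$ be a bounded invariant function on $Y$, and let $n\ne0$. Then $f=\EE(F\varphi^n)$ satisfies $f\circ r=\chi^n\,(f\circ s)$. Its modulus is constant by ergodicity, and $\chi^n$ is not a coboundary, so $f=0$. Therefore
\begin{equation}\label{indep}
\begin{gathered}
\text{for $n\ne0$, the function $\varphi^n$ is uniformly distributed on $\T$}\\
\text{and independent of the invariant Borel subsets of $Y$.}
\end{gathered}
\end{equation}

Fix $k$ and $\eps>0$. Put
\[
\Sigma_R=\{\sigma\in\Sigma:|N_{r(\sigma)}|\le R\},\qquad
Y_R=\bar c^{-1}(\Omega_R)\cap\overline{\Sigma_R}.
\]
By local boundedness and Lemma~\ref{model}(iii), the sets $Y_R$ increase to a conull set. Choose $R$ so that for $i\le k$ we have $g_i\in\mathbb B_R$, and both $Y\setminus Y_R$ and $\theta_i^{-1}(Y\setminus Y_R)$ have measure less than $\eps$. Take $\alpha$ and $L$ from Lemma~\ref{small}, and put $M=R|\mathbb B_R|/\alpha$. Divide $\T$ into equal arcs $I_1,\dots,I_J$, where $J>M/\eps$. By Lemma~\ref{model}(ii) and \eqref{indep}, we can choose $n\ne0$ with $w^n$ so near to $1$ that, for each $i\le k$, the points $\varphi^n(y)$ and $\varphi^n(\theta_iy)$ are interior to the same arc for all $y$ in the domain of $\theta_i$ outside a set of measure $\eps$.

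To $\sigma\in\Sigma_R$ attach the relator $c(\sigma)^{-1}W^R(c(\sigma))$, which passes within distance $R$ of $c(\sigma)^{-1}$. Put two elements of $\Sigma_R$ in the same \emph{cell} if they lie in the same copy of a fibre and have the same attached relator. Proposition~\ref{dichotomy}(i) shows that, for every slice $B$,
\begin{equation}\label{cell}
\text{if $y,\theta_By\in Y_R$, then $\sigma$ and $\theta_B\sigma$ lie in the same cell for $y$-most $\sigma$.}
\end{equation}
On a cell, $c$ is at most $R$-to-one. So a cell with relator $W$ has at most $R|\mathbb B_R||W|$ elements. Divide it into $J$ \emph{blocks} according to the arc containing $\varphi^n(\sigma)$. Call a block \emph{heavy} if it has more than $\alpha|W|$ elements, and \emph{light} otherwise. Each cell has at most $M$ heavy blocks.

Let $\mathcal H(\sigma)\subseteq\{1,\dots,J\}$ be the set of indices of the heavy blocks in the cell of $\sigma$, and extend $\mathcal H$ continuously to $\overline{\Sigma_R}$. By \eqref{cell}, its restriction to $Y_R$ extends to an invariant Borel function on $Y$, which we take to be empty off the saturation of $Y_R$. Hence \eqref{indep} gives
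\begin{equation}\label{heavy}
\mu'\{y\in Y_R:\varphi^n(y)\in I_j\text{ for some }j\in\mathcal H(y)\}\le M/J<\eps.
\end{equation}

For each light block $A$, apply Lemma~\ref{small} to $V=c(A)^{-1}$, and put
\[
m'_\sigma=c(\sigma)\,\eta_{c(\sigma)^{-1}}\in\Prob(\mathbb B_L)\qquad(\sigma\in A).
\]
For all other $\sigma\in\Sigma$, let $m'_\sigma$ be the point mass at $e$. Extend $m'$ continuously to $Y$. If $i\le k$ and $\sigma,\theta_i\sigma$ lie in the same light block, then
\[
\|g_im'_\sigma-m'_{\theta_i\sigma}\|
=\|\eta_{c(\sigma)^{-1}}-\eta_{c(\sigma)^{-1}g_i^{-1}}\|\le\eps.
\]
By \eqref{cell}, \eqref{heavy} and the choices of $R$ and $n$, it follows that $\|g_im'_y-m'_{\theta_iy}\|\le\eps$ on the domain of $\theta_i$, outside a set of measure $4\eps$. The field $m=\EE(m')$ consists of probability measures, and by Lemma~\ref{model}(i),
\[
\int_{s(B_i)}D_m(B_iu)\,d\mu(u)\le9\eps\qquad(i\le k).
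\]
Since $k$ and $\eps$ were arbitrary, $c$ is $\mu$-amenable. This contradicts the choice of $\mu$.
\end{proof}

\begin{cor}\label{spaces}
An action of the non-exact group $G_0$ on a locally compact Hausdorff space $X$ is amenable if and only if $C_0(X)\times G_0=C_0(X)\times_rG_0$. In particular, the two crossed products differ for every nonempty compact $G_0$-space.
\end{cor}

\begin{proof}
For the transformation groupoid we have $N=Q^0$, and $E$ is the usual expectation onto $C_0(X)$. So for second countable $X$ the first statement follows from Proposition~\ref{duality}(iii) and Theorem~\ref{main}.

In general, suppose that the crossed products agree. Full crossed products commute with inductive limits. Enlarging countably many times, we can therefore place any separable subalgebra of $C_0(X)$ in a separable invariant subalgebra $D$ for which $D\times G_0\to C_0(X)\times G_0$ is isometric. Then $D\times G_0=D\times_rG_0$, so the action on $D$ is amenable. Pulling approximately equivariant fields back from the spectra of these algebras shows that the action on $X$ is amenable. The last statement holds because $G_0$ is not exact.
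\end{proof}

\section{Kernels with finite fibres}\label{sharp-sec}

It remains to show that the hypotheses of Theorems~\ref{criterion} and~\ref{main} are needed. We use finite covers, as in \cite{W2,AFS}, together with Pisier's linearization method \cite{Pis}.

Let $X$ be a finite oriented graph whose edges are labelled so that, for each label $a$, the edges labelled $a$ define a partial bijection $\theta_a$ of the vertices. A \emph{representation} of $X$ assigns Hilbert spaces to the vertices and unitaries to the edges. The edges labelled $a$ then give a partial isometry $v_a$ on the direct sum. A \emph{pencil} of size $k$ is an expression
\[
f=f_0+\sum_a(v_af_a+f_a^*v_a^*),
\]
where $f_0=f_0^*$ and the $f_a$ are $M_k$-valued functions on the vertices, and $f_a$ is supported in the domain of $\theta_a$. A \emph{certificate} for $f$ consists of functions $p_a,q_a$, supported in the same domains, such that
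\[
\begin{pmatrix}p_a&f_a^*\\f_a&q_a\end{pmatrix}\ge0
\quad\text{and}\quad
\sum_a(p_a+q_a\circ\theta_a^{-1})\le f_0.
\]
Conjugating these matrices by the rows $(1\ \,v_a)$ shows that a certificate forces $f\ge0$.

\begin{lem}\label{certificate}
If $f\ge0$ in every representation of $X$, then $f+\eps$ has a certificate for every $\eps>0$.
\end{lem}

\begin{proof}
The pencils of size $k$ with a certificate form a convex cone with $1$ in its interior. If $f+\eps$ is not in it, some functional
\[
\ell(f)=\sum_g\Tr(f_0(g)\rho_g)+2\operatorname{Re}\sum_{a,g}\Tr(f_a(g)\tau_{a,g})
\]
is nonnegative on the cone and negative at $f$. Nonnegativity gives $\rho_g\ge0$ and, with $h=\theta_ag$, positivity of $\bigl(\begin{smallmatrix}\rho_g&\tau_{a,g}\\\tau_{a,g}^*&\rho_h\end{smallmatrix}\bigr)$. Hence $\tau_{a,g}=\rho_g^{1/2}C_{a,g}\rho_h^{1/2}$ for a contraction $C_{a,g}$. Assign to each vertex the Hilbert space of $k\times2k$ matrices, and to each edge right multiplication by a unitary dilation of $C_{a,g}$. For $\xi_g=(\rho_g^{1/2}\ \,0)$ we get $\ell(f)=\langle f\xi,\xi\rangle\ge0$, a contradiction.
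\end{proof}

\begin{prop}\label{sharp}
Let $G$ be a non-exact group, for instance $G_0$. There are a second countable principal groupoid $Q$ with compact unit space and a non-amenable continuous homomorphism $c\colon Q\to G$, with every $N_u$ finite, for which the regular representation of $C^*(Q\times_cG)\times_\beta G$ is faithful.
\end{prop}

\begin{proof}
Some finitely generated subgroup of $G$ fails to have property~A. By \cite[Lemmas~3.4 and~3.7]{DT}, it contains the vertex sets of finite graphs $X_n$ with degrees $5$ or $6$, girth tending to infinity, and edges of uniformly bounded length. We may take them connected. Orient the edges, and label the edge from $g$ to $h$ by $h^{-1}g$. There are finitely many labels $a$, and they give partial bijections $\theta_a\colon g\mapsto ga^{-1}$ of $X=\bigsqcup X_n$.

Representations of $X_n$ amount to unitary representations of the free group $\pi_1(X_n)$. Those which factor through finite quotients determine the norm of its full $C^*$-algebra \cite[Theorem~2.2]{LS}. By compactness, there is therefore a finite connected regular cover $X_n'\to X_n$ with the following property:
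\begin{itemize}
\item[$(*)$] if a pencil of size at most $n$, with coefficients of norm at most $n$, is at least $1/n$ in the representation on $\ell^2(X_n')$, then it is positive in every representation of $X_n$.
\end{itemize}

Choose a countable Boolean algebra $\mathcal A$ of subsets of $X$ such that:
\begin{enumerate}
\item[(1)] $\mathcal A$ contains the finite sets and is closed under the maps $\theta_a^{\pm1}$;
\item[(2)] for each word $w$ in the labels, a finite partition from $\mathcal A$ separates $g$ from $\theta_wg$ whenever these differ;
\item[(3)] if a pencil $f$ on $X$ has $\mathcal A$-simple coefficients with entries in $\mathbb Q(i)$, and has certificates on $X_n$ for all large $n$, then for each rational $\eps>0$ the pencil $f+\eps$ has an $\mathcal A$-simple certificate off a finite set.
\end{enumerate}
Such an algebra is obtained by countably many enlargements. For (3), note that certificates are bounded by $\|f_0\|$, so at the cost of $\eps$ they can be rounded up to take finitely many values.

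Let $D\subseteq\ell^\infty(X)$ be generated by $\mathcal A$, and pull it back to $X'=\bigsqcup X_n'$. The spectrum of $c_0(X')+D$ is a compact metrizable space $X'\sqcup Z$. The lifted maps $\theta_a$ extend to homeomorphisms between clopen subsets of it. Let $Q$ be the groupoid of germs which they generate. Over $X'_n$ it is the pair groupoid. By the girth condition and (2), no nontrivial reduced word fixes a point of $Z$. So $Q$ is principal, hence Hausdorff, and $\theta_a\mapsto a$ defines a continuous homomorphism $c$. For $u\in X_n'$, the cardinality of $N_u$ is the degree of the cover. For $u\in Z$ we have $N_u=\{u\}$, since a word which is trivial in $G$ can label only closed paths in $X_n$.

Let $m\in\mathcal P$. Its oscillation on the fibres of $X_n'\to X_n$ tends to zero. Choose a lift $g'$ of each $g\in X_n$, and apply Lemma~\ref{girth} to $\eta_g=gm_{g'}$. Letting $n\to\infty$ shows that $\max D_m\ge1/3$ on the compact set of germs of the $\theta_a$. So $c$ is not amenable.

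The regular representations give $\Lambda\colon C^*(Q)\to\prod_nB(\ell^2(X_n'))$. It maps the ideal $I=C^*(Q|_{X'})$ isomorphically onto the direct sum. Let $\dot\Lambda$ be the induced map of quotients, and let $\mathcal S\subseteq C^*(Q)/I$ be the operator system spanned by $D$, the $v_aD$ and their adjoints. Suppose that $f$ is a pencil with coefficients as in (3), and that $\dot\Lambda(f)$ is positive and invertible. By $(*)$ and Lemma~\ref{certificate}, $f$ has certificates on $X_n$ for large $n$. By (3), $f\ge0$ over $C^*(Q)/I$. By approximation, $\dot\Lambda$ is a complete order embedding on $\mathcal S$.

Represent $C^*(Q)/I$ faithfully on a Hilbert space, and extend the inverse of $\dot\Lambda|_{\mathcal S}$ to a unital completely positive map $\Psi$. Since $\mathcal S$ contains $D$, $v_a$, $v_a^*v_a$ and $v_av_a^*$, the multiplicative domain of $\Psi\circ\dot\Lambda$ contains a generating set. So $\Psi\circ\dot\Lambda$ is the identity. Thus $\Lambda$ is injective, $C^*(Q)=C_r^*(Q)$, and $E$ is faithful. Proposition~\ref{duality}(iii) completes the proof.
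\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} V.~Alekseev and M.~Finn-Sell, \emph{Non-amenable principal groupoids with weak containment}, Int. Math. Res. Not. (2018).

\bibitem{AD1} C.~Anantharaman-Delaroche, \emph{Syst\`emes dynamiques non commutatifs et moyennabilit\'e}, Math. Ann. \textbf{279} (1987), 297--315.

\bibitem{AD2} C.~Anantharaman-Delaroche, \emph{Amenability and exactness for dynamical systems and their $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{354} (2002), 4153--4178.

\bibitem{AR} C.~Anantharaman-Delaroche and J.~Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. \textbf{36}, Geneva, 2000.

\bibitem{BO} N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{BEW} A.~Buss, S.~Echterhoff and R.~Willett, \emph{Amenability and weak containment for actions of locally compact groups on $C^*$-algebras}, Mem. Amer. Math. Soc. (2024); arXiv:2003.03469.

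\bibitem{BM} A.~Buss and R.~Meyer, \emph{Iterated crossed products for groupoid fibrations}, preprint, 2016.

\bibitem{DT} J.~Deng and G.~Tian, \emph{Property A and the identification of the maximal and reduced uniform Roe algebras}, arXiv:2611.20074.

\bibitem{Edm} J.~Edmonds, \emph{Matroids and the greedy algorithm}, Math. Programming \textbf{1} (1971), 127--136.

\bibitem{FLZ} B.~Fu, K.~Li and J.~Zhang, \emph{Quasi-locality and weak containment for Roe algebras}, arXiv:2611.21255.

\bibitem{GS} D.~Gruber and A.~Sisto, \emph{Infinitely presented graphical small cancellation groups are acylindrically hyperbolic}, Ann. Inst. Fourier \textbf{68} (2018); arXiv:1408.4488.

\bibitem{KQR} S.~Kaliszewski, J.~Quigg and I.~Raeburn, \emph{Skew products and crossed products by coactions}, J. Operator Theory \textbf{46} (2001). Statements and numbering refer to the preprint arXiv:math/9901101.

\bibitem{KOO} C.~Karpinski, D.~Osajda and K.~Oyakawa, \emph{Graphical small cancellation and hyperfiniteness of boundary actions}, arXiv:2509.05548.

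\bibitem{Kra} J.~Kranz, \emph{The weak containment problem for \'etale groupoids which are strongly amenable at infinity}, J. Operator Theory \textbf{89} (2023).

\bibitem{KP} A.~Kumjian and D.~Pask, \emph{$C^*$-algebras of directed graphs and group actions}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 1503--1519.

\bibitem{LS} A.~Lubotzky and Y.~Shalom, \emph{Finite representations in the unitary dual and Ramanujan groups}, Contemp. Math. \textbf{347} (2004), 173--189.

\bibitem{Mat} M.~Matsumura, \emph{A characterization of amenability of group actions on $C^*$-algebras}, J. Operator Theory \textbf{72} (2014), 41--47.

\bibitem{MS} C.~C. Moore and K.~Schmidt, \emph{Coboundaries and homomorphisms for non-singular actions and a problem of H.~Helson}, Proc. London Math. Soc. \textbf{40} (1980), 443--475.

\bibitem{Osa} D.~Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. \textbf{225} (2020); arXiv:1406.5015.

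\bibitem{Oza} N.~Ozawa, \emph{Boundary amenability of relatively hyperbolic groups}, Topology Appl. \textbf{153} (2006), 2624--2630.

\bibitem{Pis} G.~Pisier, \emph{A simple proof of a theorem of Kirchberg and related results on $C^*$-norms}, J. Operator Theory \textbf{35} (1996), 317--335.

\bibitem{W1} R.~Willett, \emph{Property A and graphs with large girth}, J. Topol. Anal. \textbf{3} (2011), 377--384.

\bibitem{W2} R.~Willett, \emph{A non-amenable groupoid whose maximal and reduced $C^*$-algebras are the same}, M\"unster J. Math. \textbf{8} (2015), 241--252.

\end{thebibliography}

\end{document}
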